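# Direct ferromagnetic–dimer transition of the $S=\frac12$ $XXZ$ chain with NNN interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $S=\frac12$ $XXZ$ chain with anisotropy $\Delta\le1$ and next-nearest-neighbor coupling $\alpha$ slightly below $\frac12$. We prove that there are only two phases, a ferromagnet and a gapped, spontaneously dimerized phase, separated by a first-order line. On this line four ground states coexist below a gap of order $\frac12-\alpha$. The line lies below the variational estimate $\Delta=-2/(2\alpha+3)$ by an amount of exact order $(\frac12-\alpha)^2$. The evidence for this transition had so far been numerical.

---

Frustration can bring very different ground states of a quantum spin chain into competition. A basic example is the spin-$\frac12$ chain with next-nearest-neighbor (NNN) interaction on a ring of $L$ sites,
$$H=\sum_i(h_{i,i+1}+\alpha h_{i,i+2}),\qquad h_{i,j}=S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z .\tag1$$
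We write $\delta=\frac12-\alpha$, and $e$ for the ground state energy per site of the infinite chain. The two polarized states have energy per site $e_F=\Delta(1+\alpha)/4$. The two products of nearest-neighbor singlets have mean energy per site $e_D=-(\Delta+2)/8$.

Exact results are available at $\alpha=\frac12$. There the singlet products are ground states for $\Delta>-\frac12$, and the polarized states are ground states for $\Delta<-\frac12$ [2–4]. For $\alpha<\frac12$ the phase diagram has been obtained by diagonalizing short rings [1,5,6]. Hirata and Nomura [1] found a direct ferromagnetic–dimer transition for $0.393\lesssim\alpha<\frac12$. They also observed that its slope at $\alpha=\frac12$ agrees with that of the line $e_F=e_D$, which is $\Delta=-2/(2\alpha+3)$.

Such data cannot exclude a narrow intermediate phase, because the point $(\alpha,\Delta)=(\frac12,-\frac12)$ is gapless and has a continuous family of ground states [7]. For the same reason, the stability theory of gapped chains [8] and quantum Pirogov–Sinai theory [9] do not apply there. We know of no proof of the transition at any $\alpha<\frac12$.

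In this letter we give a proof for an interval of $\alpha$. Let $\sigma_i$ be the singlet projector on the bond $(i,i+1)$, and let $O_i=(-1)^i(\sigma_i-\sigma_{i+1})$.

**Theorem.** *There are constants $\delta_0,c,C>0$ with the following property. For $0<\delta<\delta_0$ there are an odd integer $\ell\simeq\delta^{-2/3}$ and a number $\Delta_c$ with*
$$c\,\delta^2\le-\frac{2}{2\alpha+3}-\Delta_c\le C\delta^2,\tag2$$
*such that the following holds for each $\Delta\le1$ and all sufficiently large multiples $L$ of $2\ell$.*

*(a) If $\Delta<\Delta_c$, the two polarized states are the only ground states.*

*(b) If $\Delta>\Delta_c$, two eigenvalues lie within $Ce^{-cL/\ell}$ of $Le$, and all others exceed $Le+c\delta$. The two states have total spin component $S^z_T=0$ and wave numbers differing by $\pi$. Averaged over them, $\langle O_iO_j\rangle\ge\frac12$ at all distances of at least $\ell$.*

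*(c) If $\Delta=\Delta_c$, statement (b) holds except that the two polarized states are also ground states. The derivative $\partial e/\partial\Delta$ jumps at $\Delta_c$ by at least $\frac14$.*

The proof has three steps. An identity valid in all ground states of the gapless point gives the energy to first order in $\delta$. From it we split $H$ into a frustration-free part with gap of order $\delta$ and a weak remainder. We then carry out a contour expansion on the length scale $\delta^{-2/3}$ and the time scale $\delta^{-1}$. Below, $c$ and $C$ are positive constants that may change from line to line, and $|\Delta|\le1$ until the proof of (a).

First, we describe the gapless point. On three consecutive sites define these projectors:

- $W$ projects on total spin $\frac32$ with $S^z=\pm\frac12$.
- $F$ projects on $\uparrow\uparrow\uparrow$ and $\downarrow\downarrow\downarrow$, and $P=1-F$.
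- $A$ projects on $\uparrow\downarrow\uparrow$ and $\downarrow\uparrow\downarrow$.

Tensor products are placed on consecutive sites, a subscript $j$ denotes a translate, and $P_{(R)}=P^{\otimes R}$. On an interval, let $\mathcal N$ be the common kernel of the $W_j$. We write $O\equiv O'$, and call $O-O'$ *null*, if $O$ and $O'$ have the same matrix elements within $\mathcal N$.

On a triangle,
$$h_{12}+h_{23}+h_{13}=-\tfrac{\Delta+2}4+\tfrac32W+(\Delta+\tfrac12)F,\qquad h_{13}\equiv\tfrac\Delta4F-\tfrac{\Delta+2}4(P-2A).$$
The second relation holds because amplitudes with $a_1+a_2+a_3=0$ satisfy $2\,\mathrm{Re}\,\bar a_1a_3=|a_2|^2-|a_1|^2-|a_3|^2$. Therefore, up to null terms of order $\delta$,
$$H-Le_D=\sum_j\big[\tfrac34W+aF+g(P-2A)\big]_j,\qquad a=e_F-e_D,\quad g=\tfrac{\Delta+2}4\,\delta.\tag3$$

Read a spin configuration as a walk on heights $h\in\mathbb Z$, with $\uparrow$ a step up. Let $\omega=e^{2\pi i/3}$ and
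$$\lambda_h=(\zeta\omega^h+\zeta'\omega^{-h})/\sqrt3,\qquad\zeta,\zeta'\in\mathbb C .$$
Give amplitude $1$ to an up step and $\lambda_h$ to a step from $h+1$ to $h$. Let $\psi^{hh'}$ be the resulting sum over walks from $h$ to $h'$. It lies in $\mathcal N$, since $\lambda_h+\lambda_{h+1}+\lambda_{h+2}=0$. These are a form of the matrix product ground states of Batista and Somma [7], whose defining relations are those of a down-up algebra [10].

These vectors span $\mathcal N$. Indeed, the constraints $W_j\psi=0$ express every amplitude through those of words that contain neither $\uparrow\uparrow\downarrow$ nor $\uparrow\downarrow\downarrow$. A sector with $k$ minority spins has $k+1$ such words. On the other hand, the words beginning with $(\uparrow\downarrow)^i(\downarrow\uparrow)^{k-i}$ have amplitudes proportional to the $k+1$ independent monomials $\lambda_h^i\lambda_{h-1}^{k-i}$.

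For an operator $O$ that conserves $S^z_T$, define the matrix $[O]_{hh'}=\langle\psi^{hh'}|O|\psi^{hh'}\rangle$. Then $[O\otimes O']=[O][O']$. By polarization, $O$ is null if $[O]=0$ for all $\zeta,\zeta'$.

On two sites define
$$K=i|{\uparrow\downarrow}\rangle\langle{\downarrow\uparrow}|+\text{h.c.},\qquad M=\sigma+3\sigma',$$
where $\sigma'$ projects on the triplet with $S^z=0$. Put $\mu_h=|\lambda_h|^2$. The one-site identity has the matrix $\tau=u+v$, where $u_{h,h+1}=1$ and $v_{h+1,h}=\mu_h$. We find
$$[M]=\mu_0+\mu_1+\mu_2=|\zeta|^2+|\zeta'|^2,\qquad[K]=(|\zeta|^2-|\zeta'|^2)/\sqrt3,$$
$$[F]=u^3+v^3,\qquad[P]=[M]\tau,\qquad[A]=uvu+vuv .$$
Since $[K]$ and $[M]$ are scalars, moving $K$ or $M$ along the chain changes it only by a null operator.

All these matrices have period three. We regard them as $3\times3$ matrices over Laurent polynomials in $u^3$. Then $[F]$ is also a scalar, and the characteristic equation of $\tau$ is $\tau^3=[M]\tau+[F]$. Moreover,
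$$\mathrm{Tr}[A]=0,\qquad\mathrm{Tr}(\tau[A])=2(\mu_0^2+\mu_1^2+\mu_2^2)=[M]^2-[K]^2,\qquad\mathrm{Tr}(\tau^2[A])=[F][M].$$
Differentiating the Cayley–Hamilton identity for $\tau+s[A]$ at $s=0$ gives
$$\tau^2[A]+\tau[A]\tau+[A]\tau^2-[M][A]=[F][M]+([M]^2-[K]^2)\tau .$$
We multiply by $\tau$ on the left and use the characteristic equation:
$$[P]\tau^3-\tau^2[A]\tau-\tau[A]\tau^2=[F][A]+[K]^2\tau^2 .\tag4$$
Hence, after summation over the ring, **$P-2A$ in (3) can be replaced by $F\otimes A+K\otimes K$**, at the cost of further null terms. The first operator is nonnegative. The second acts within $\mathcal N$ as the square of the vector chirality.

The first operator selects four reference states, $q\in\{\uparrow,\downarrow,1,2\}$. For an interval $I$, let $G_I^\uparrow$ and $G_I^\downarrow$ project on the polarized states. Let $G_I^1$ and $G_I^2$ be the products of the $\sigma_i$ over the odd and the even bonds in $I$. Let $G_I$ project on the sum of the four ranges. For $q\ne q'$ we have $\|G_I^qG_I^{q'}\|\le C2^{-|I|/2}$. Put $d_j=W_j+\delta(F\otimes A)_j$.

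**Lemma 1.** *For $|I|\ge8$, $\ \delta(1-G_I)\le C\sum d_j$, where the sum is over the terms inside $I$.*

*Proof.* It suffices to take $\delta=1$. Let $\psi$ be annihilated by all $d_j$. Because $\lambda_h$ has period three, an amplitude of $\psi$ does not change when a triple $\uparrow\uparrow\uparrow$ or $\downarrow\downarrow\downarrow$ is moved within the word.

Take a nonpolarized word containing such a triple. We can delete one such triple so that the remaining word $x$ is still nonpolarized, and $x$ has length at least five. As a function of $x$, the amplitude belongs to $\mathcal N$. It vanishes if $x$ contains $\uparrow\downarrow\uparrow$ or $\downarrow\uparrow\downarrow$, by the terms $F\otimes A$.

The constraints $W_j$ then equate $\uparrow\uparrow\downarrow$ with $-\downarrow\uparrow\uparrow$, and likewise with spins reversed. So the amplitude also vanishes if $x$ contains $\uparrow\uparrow\uparrow\downarrow$, $\uparrow\uparrow\downarrow\downarrow\uparrow$, or their images under reflection and spin reversal. This covers every $x$.

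Thus the nonpolarized part of $\psi$ is annihilated by all spin-$\frac32$ projectors $W_j+F_j$. Their common kernel consists of the singlet coverings with free end spins [3]. So the kernel of $\sum d_j$ is the range of $G_I$.

Now divide $I$ into pieces with lengths between $m_0$ and $2m_0$. Let $e_k$ be $1-G$ on the union of pieces $k$ and $k+1$. For intervals with overlap at least $m_0$,
$$\|G_{I'}G_{I''}-G_{I'\cup I''}\|\le C2^{-m_0/2}.$$
We use the projector inequality $EE'+E'E\ge-\|EE'-E\wedge E'\|(E+E')$ of [11]. For a large fixed $m_0$ it gives $(\sum e_k)^2\ge\frac12\sum e_k$. Each $e_k$ is bounded by a constant times the $d_j$ in its support, and the lemma follows. ∎

Next, we treat $K\otimes K$. It is not positive, and it creates excitations in the dimer states. Fix a small $\kappa>0$, and for $\delta$ small depending on $\kappa$ put
$$n=\lfloor(\kappa^2/\delta)^{1/3}\rfloor,\qquad R=\lfloor\kappa n\rfloor .$$
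Call a Hermitian operator $\phi$ of range at most $Cn$ *admissible* if
$$\pm\phi\le C\kappa\sum_j\nu_jd_j+C_\kappa\delta^2\tag5$$
for some probability weights $\nu_j$ within that range. Only the constant $C_\kappa$ depends on $\kappa$.

**Lemma 2.** *We have $H-Le_D=\sum_Xh_X+\sum_i\phi_i$. The $\phi_i$ are translates of an admissible operator. The $h_X$, with supporting intervals $X$, are the translates of*
$$\tfrac34W,\qquad aF,\qquad g\,F\otimes A,\qquad g\,\mathcal P .$$
*Here $0\le\mathcal P\le C$, the range of $\mathcal P$ is at most $Cn$, and $\mathcal PG_X=0$. All terms are real, conserve $S^z_T$, and are continuous in $\Delta$.*

*Proof.* Let $\psi$ be a unit vector. Suppose that $O$ is Hermitian and null on an interval of bounded length, and that $\Gamma$ is Hermitian and acts on other sites. Then
$$|\langle\psi,O\otimes\Gamma\,\psi\rangle|\le C\sum_j\|W_j\psi\|\,\|\Gamma\psi\|,\tag6$$
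where $j$ runs over that interval. Each of the following two expressions is bounded by the expectation of the right side of (5):
$$\delta\sum_jc_j\|W_j\psi\|\quad\text{if }\ \sum_jc_j\le C,\tag7$$
$$\delta\sum_jc_j\|W_j\psi\|\,\|(1-G_I)\psi\|\quad\text{if }\ \sum_jc_j\le Cn,\ \ |I|\le Cn.\tag8$$
For (7) this is the inequality $2xy\le\kappa x^2+y^2/\kappa$. For (8), the same inequality leaves the term $C\delta^2n^2\kappa^{-1}(1-G_I)$. By Lemma 1 this is at most $C\delta n^3\kappa^{-1}\le C\kappa$ times an average of the $d_j$.

By (7), the null terms in (3) and (4) are admissible. It remains to show that $\delta(K\otimes K-\mathcal P)$ is admissible for a suitable $\mathcal P$.

*(i) An algebraic identity.* Let $\Xi={\uparrow\uparrow\uparrow\downarrow\downarrow\downarrow}$. Its amplitude is $\lambda_0\lambda_1\lambda_2=(\zeta^3+\zeta'^3)/3^{3/2}$. Choose a six-site vector $\chi$, with $S^z=0$ and imaginary entries, such that $\langle\chi|\psi^{hh}\rangle=2(\zeta^3-\zeta'^3)$. This is possible because all cubic monomials occur as amplitudes. Put $\Lambda=|\Xi\rangle\langle\chi|$ and $J=\Lambda+\Lambda^\dagger$. Then $[\Lambda]$ is a scalar, and
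$$[J]=\tfrac{4}{3\sqrt3}(|\zeta|^6-|\zeta'|^6)=[K]([M]^2+[K]^2).$$
Expanding $[J]^2$ shows that
$$[K]^2[M]^8=[J]^2[M]^2([M]^2-2[K]^2)+3[K]^6[M]^4+2[K]^8[M]^2 .$$
Put $Q=M\otimes M\otimes(M\otimes M-2K\otimes K)$. We have $Q\ge0$, because $\pm K\le M/\sqrt3$.

We split $K\otimes K$ by inserting $P_{(R+8)}+(1-P_{(R+8)})$ on its right. Up to null terms of type (7), it becomes
$$Q\otimes(\Lambda\otimes\Lambda+\text{h.c.})\otimes P_{(R)}+2\,Q\otimes|\Xi\rangle\langle\Xi|\otimes|\chi\rangle\langle\chi|\otimes P_{(R)}+\sum_{p=2,6,8}K^{\otimes p}\otimes\Pi_p,\tag9$$
where $\Pi_2=1-P_{(R+8)}$, $\Pi_6=3P_{(R+4)}$ and $\Pi_8=2P_{(R+2)}$. The second term is nonnegative and annihilates the reference states. We include it in $\mathcal P$.

*(ii) An averaging formula.* Join two $p$-subsets of $\{1,\dots,n'\}$ by an edge if one element moves from $j$ to $j+1$. Let $B_0=\{1,\dots,p\}$. For fixed $p$, every function $y$ on these subsets satisfies
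$$y(B_0)-\overline y=\sum_r\sum_{\text{edges }b\text{ in }\{1,\dots,r\}}c_{r,b}\,\nabla_by,\qquad|c_{r,b}|\le Cr^{1-p}.\tag{10}$$
Here $\overline y$ is the uniform average, and $r$ runs over $2p,4p,\dots$, ending at $n'$.

To prove this, take independent uniform subsets at two successive scales. Move the $k$th element of the first to the $k$th element of the second. Move first the right-moving elements, from right to left, and then the others, from left to right. No collision occurs. A given edge fixes $p-1$ of the $2p$ random coordinates, so it is used with probability at most $Cr^{1-p}$. Averaging over the paths and summing over the scales gives (10).

*(iii) The first term of (9).* Number the $R+4$ triples on which $\Lambda\otimes\Lambda\otimes P_{(R)}$ acts. For a 4-subset $B$, let $\pi_B$ project the triples in $B$ on $\uparrow\uparrow\uparrow,\downarrow\downarrow\downarrow,\uparrow\uparrow\uparrow,\downarrow\downarrow\downarrow$, in this order, and apply $P$ to the others. Put $y(B)=\|\pi_B\psi\|$. The expectation of the first term is at most $Cy(B_0)$ in absolute value.

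A polarized triple moves freely within $\mathcal N$. Hence an edge at position $j$ satisfies $|\nabla y|\le C\sum_k\|\pi'W_k\psi\|$. Here $k$ lies in the two exchanged triples, and $\pi'$ is the projector on the remaining triples. Different edges at $j$ have orthogonal $\pi'$, and there are at most $r^3$ of them at scale $r$.

The $\pi_B$ are mutually orthogonal and annihilate the reference states. So (10) and the Schwarz inequality give
$$y(B_0)\le C\sum_rr^{-3/2}\sum_{k\le3r}\|W_k\psi\|+CR^{-2}\|(1-G_I)\psi\|,\qquad|I|\le CR.$$
After multiplication by $\delta$, the first part is of type (7). The second is at most $\kappa\delta R^{-1}\langle1-G_I\rangle+C\kappa^{-1}\delta R^{-3}$. Since $R^{-3}\le C_\kappa\delta$, Lemma 1 shows that this term of (9), times $\delta$, is admissible.

*(iv) The last three terms of (9).* Choose $n$ bonds, spaced with period four, to the left of $\Pi_p$. Let $I$ be an interval containing all these sites in its interior. Let $K_B$ be the product of $K$ over a set $B$ of these bonds, and let $\mathcal K_p$ be the average of $K_B$ over all $p$-subsets.

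No singlet of a dimer state links two chosen bonds, and $K$ has mean zero in these states. Also $K$ annihilates the polarized states. Hence, for sums over nonempty $B$,
$$\Big\|\sum_Bc_BK_BG_I\Big\|\le C\Big(\sum_B|c_B|^2\Big)^{1/2}.\tag{11}$$
A null term of type (7) replaces $K^{\otimes p}$ by $K_{B_0}$. By (10), $(K_{B_0}-\mathcal K_p)\otimes\Pi_p$ is a sum over $r$ and $j\le r$ of operators $(K_j-K_{j+1})\otimes\Gamma_{r,j}$. Here $K_j$ acts on the $j$th chosen bond, $K_j-K_{j+1}$ is null, and $\|\Gamma_{r,j}\|\le C$.

For $p=6,8$, (11) gives $\|\Gamma_{r,j}G_I\|\le Cr^{(1-p)/2}$. For $p=2$ we have $\Gamma_{r,j}G_I=0$, since $\Pi_2$ annihilates the dimer states. By (6), the sum times $\delta$ is bounded by expressions (7) and (8). We may therefore replace $K^{\otimes p}$ by $\mathcal K_p$.

Let $p=6$ or $8$. The $K_j$ commute and have eigenvalues $0,\pm1$. Newton's identities express $n^p\mathcal K_p$, up to a bounded positive factor, as $s^p$ plus terms bounded by $C|s|^kn^{(p-k)/2}$ with $k<p$, where $s=\sum K_j$. Thus $\mathcal K_p\ge-Cn^{-3}$. By (11), also $\|\mathcal K_pG_I\|\le Cn^{-3}$. We include in $\mathcal P$ the nonnegative operator
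$$(1-G_I)(\mathcal K_p\otimes\Pi_p+Cn^{-3})(1-G_I).$$
It differs from $\mathcal K_p\otimes\Pi_p$ by at most $Cn^{-3}\le C_\kappa\delta$ in norm.

Let $p=2$, and let $\overline M$ be the average of $M$ over the chosen bonds. Since $K^2\le M$, the operator $(\mathcal K_2+\overline M/(n-1))\otimes\Pi_2$ is nonnegative. It annihilates the reference states, and we include it in $\mathcal P$.

In the correction $\delta\,\overline M\otimes\Pi_2/(n-1)$, we move every $M$ to the first chosen bond. This costs a term of type (7). What remains is at most $C\delta n^{-1}(1-G_{I'})$ with $|I'|\le CR$. It is admissible by Lemma 1, because $R/n\le\kappa$. ∎

We record three consequences. First, for $X\subset I$ the term $h_X$ acts as a number on each reference state. That number is $a$ for the term $aF$ on a polarized state, and zero otherwise. Second, each $\phi_i$ annihilates the polarized states, because it acts on them as a number and $\sum\phi_i$ gives zero. Third, since $\delta n^3\le1$,
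$$\sum_{X\ni x}|X|^2\|h_X\|\le C\quad\text{for every site }x.\tag{12}$$

The gap of $\sum h_X$ above the reference states is small compared with its local terms. We control this by showing that excitations spread only diffusively in imaginary time. The method is that of Davies' exponential weights [12].

**Lemma 3.** *Let $I_1\subset I_2\subset\cdots$ be intervals longer than every $X$, each obtained from the previous one by adding a site at both ends. Let $G_j$ be either $G_{I_j}$ for all $j$, or $G^q_{I_j}$ for all $j$ with a fixed $q$. Let $w=\sum c_jG_j$ with real $|c_j|\le\theta\le1/n$. Then every partial sum $H'$ of the $h_X$ satisfies*
$$\mathrm{Re}\,(e^wH'e^{-w})\ge H'-C\theta^2 .$$

*Proof.* The $G_j$ are nested projectors. The term $h_X$ commutes with $G_j$ unless $X$ crosses an end of $I_j$, which happens for at most $|X|$ consecutive values of $j$. The part of $e^wh_Xe^{-w}$ linear in $w$ is anti-Hermitian. Hence $\mathrm{Re}(e^wh_Xe^{-w})-h_X$ has norm at most $C\theta^2|X|^2\|h_X\|$.

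This difference is supported on the spectral subspace where $\xi=\sum G_j$ is within one of those values of $j$. For a given value of $\xi$, only terms $X$ near the two ends of one interval contribute. Now (12) gives the claim. ∎

We now construct the contour expansion. Divide the ring into an even number $m$ of blocks of odd length $\ell\simeq\delta^{-2/3}$. Let $T=T_0/\delta$ with a large constant $T_0$, and assume
$$\eta:=a\ell T\ge-1 .$$
We expand $Z_N=\mathrm{Tr}\,e^{-NT(H-Le_D)}$ for $N=m,2m,3m$. A *cell* is one block during one time step of length $T$. In every time step we make three expansions.

1. At the start of the step, insert $1=\sum_qE_b^q+(1-G_b)$ on each block $b$. Here $E_b^q$ is the idempotent onto the range of $G_b^q$ that annihilates the other three ranges and the kernel of $G_b$. It differs from $G_b^q$ by $O(2^{-\ell/2})$. The block receives the label $q$, or no label for the last term. If adjacent blocks have the same dimer label and a singlet of that label crosses their junction, insert also $\sigma+(1-\sigma)$ on that bond. A junction is a *flaw* if its blocks do not have a common label, or if the term $1-\sigma$ is chosen.

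2. Let $\Phi_b$ be the sum of the $\phi_i$ over block $b$. Following Yarotsky [13], write
$$e^{-T(H-Le_D)}=\sum_{\mathcal J}\sum_{\mathcal J'\subset\mathcal J}(-1)^{|\mathcal J\setminus\mathcal J'|}\exp\Big[-T\Big(\sum_Xh_X+\sum_{b\in\mathcal J'}\Phi_b\Big)\Big].$$
The *core* consists of $\mathcal J$ and the blocks immediately to the left of a flaw.

3. Each block $b$ at distance at least three from the core has a label $q$. Choose a bond adjacent to its central site that is not a singlet bond of $q$. Let $k_b$ be the sum of the $h_X$ crossing this bond, minus their values in the state $q$. Write the evolution as the evolution with $k_b$ removed, plus the difference. In the first case we call the block *cut*, and in the second *differenced*.

The evolution factorizes at the cuts. Between the cuts of two adjacent blocks, the state is exactly a reference state and is only multiplied by a number. We call the other intervals between cuts *active*.

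A cell is *good*, with label $q$, if its block and the two blocks on each side are cut and have label $q$. Good cells that touch have the same label. In the time direction this follows from $E_b^{q'}G_b^q=0$ for $q'\ne q$.

A *contour* $Y$ is a connected component of the remaining cells, regarded as closed squares, together with the labels on its boundary. Along that boundary the state is a fixed product of polarized spins or singlets. The amplitudes therefore factorize over contours. Summing over the choices made inside each contour, we get
$$Z_N=\sum_{\text{matching }\{Y\}}e^{-\eta\,\#\{\text{good polarized cells}\}}\prod_Y\rho(Y).\tag{13}$$
The weights $\rho$ are real and continuous in $\Delta$. They are invariant under time translation. Since $\ell$ is odd, they are also invariant under a shift by one block combined with $1\leftrightarrow2$.

**Lemma 4.** *For every $\varepsilon>0$ one can choose $\kappa$, $T_0$ and then $\delta_0$ so that $|\rho(Y)|\le\varepsilon^{|Y|}$ for $\delta<\delta_0$ and $m\ge\ell$.*

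*Proof.* We bound the evolution on an active interval. By Lemma 1 there is $\gamma=c\delta$ such that half of the nonnegative terms inside an interval $I$ dominate $\gamma(1-G_I)$. Take $\theta=c\sqrt\delta$ such that the error in Lemma 3 is at most $\gamma/2$. Then $\theta n\to0$ and $\theta\ell\ge c\delta^{-1/6}$. If $a<0$, the terms $aF$ cost at most a bounded factor per block. There are three sources of smallness.

*Blocks in $\mathcal J$.* Replace $\Phi_b$ by $z_b\Phi_b$, with complex $|z_b|\le c/\kappa$. By (5), the real part of these terms is controlled by the other half of the nonnegative terms. The remaining cost is $\exp(C_\kappa\delta^2\ell T)\le2$ per block, since $\delta^2\ell T\to0$. The alternating sum is analytic and vanishes when any $z_b=0$. The Schwarz lemma then gives a factor $C\kappa$ for each block, as in [13].

*Differenced blocks.* By Duhamel's formula, each difference is an integral over a time $t_b\in[0,T]$ at which $-k_b$ is inserted. Take intervals $I_j$ centered at the chosen bond, starting from the support of $k_b$ and growing to length $\ell/2$. Until time $t_b$ we use the weight $w=\theta\sum_j(1-G^q_{I_j})$.

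This weight vanishes on the initial state. By Lemma 3 it adds at most a factor $e^{\gamma T/2}$ to the growth of the weighted norm. Since $k_bG^q_{I_1}=0$, we have $\|k_be^{-w}\|\le Ce^{-\theta\ell/5}$. The block thus gives a factor $CTe^{\gamma T/2-\theta\ell/5}$, which tends to zero with $\delta$.

*Flaws.* Select a maximal set of flaws at distance at least four from each other and from $\mathcal J$. For each, let $I_1$ be the two adjacent blocks, and let the intervals grow by $\lfloor\ell/4\rfloor$ sites on each side. Use the weight
$$w(t)=\max(\gamma t,\theta\xi),\qquad\xi=\sum_jG_{I_j}.$$
On the subspace selected by the flaw, $G_{I_1}$ has norm $O(2^{-\ell/2})$. Hence $e^{w(0)}$ has norm at most $2$ there.

On the range of $G_I$ for the largest interval $I$, we have $\theta\xi\ge\gamma T$. Therefore $dw/dt\le\gamma(1-G_I)$, and this is compensated by the energy in $I$. Since $w(T)\ge\gamma T$, Lemma 3 gives a factor $2e^{-\gamma T/2}$.

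All these weights have separated supports, and they commute with the $\Phi_b$ that are present. So we can apply them simultaneously, by differentiating the weighted norm, and the factors multiply.

Each cell of $Y$ lies within a bounded distance, in its own time step, of one of these three sources. Hence there are at least $c|Y|$ small factors. The number of internal choices and the norms of the insertions contribute at most $C^{|Y|}$. If $Y$ winds in time, we take the trace at the time where it has fewest cells. This costs at most $2^{\ell|Y|/N}\le2^{|Y|}$. ∎

We next locate the transition. We use truncated contour weights, following Zahradník and Borgs–Imbrie [14]. Call a contour *small* if its diameter is less than $m/2$, and *large* otherwise.

A small contour with polarized exterior has weight zero. Indeed, its first time step starts from a polarized state, which all $\Phi_b$ and $k_b$ annihilate. A region $\Omega$ with polarized boundary therefore has the exact partition function $Z_{\uparrow}(\Omega)=Z_{\downarrow}(\Omega)=e^{-\eta|\Omega|}$.

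For $q=1,2$, let $Z_q(\Omega)$ be the sum over small contours in $\Omega$ with outer label $q$. It is the partition function of a gas of nontouching contours with exterior $q$ and weights
$$\hat\rho(Y)=\rho(Y)\prod_{\Omega'}\frac{Z_{q(\Omega')}(\Omega')}{Z_q(\Omega')},\tag{14}$$
where $\Omega'$ runs over the interior components of $Y$ and $q(\Omega')$ is the label on its boundary.

Put $\varepsilon_1=\sqrt\varepsilon$. Define truncated weights recursively by (14), clipping each to the interval $[-\varepsilon_1^{|Y|},\varepsilon_1^{|Y|}]$. For small $\varepsilon_1$, the cluster expansion [15] of this gas converges, and the clusters of size at least $k$ through a given cell contribute $O((C\varepsilon_1)^k)$. Thus
$$\ln Z_q^{\rm tr}(\Omega)=-f|\Omega|+O(\varepsilon_1|\partial\Omega|),\tag{15}$$
with an additional error $O(e^{-cm})$ on the torus. The number $f=O(\varepsilon_1)$ is real and continuous in $\Delta$. By symmetry it is the same for $q=1,2$.

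Suppose that $\eta\ge f$. By (15), the product in (14) is at most $e^{C\varepsilon_1|Y|}$. By induction no clipping occurs, and (15) holds for the true $Z_q$.

To bound the configurations with large contours, we keep those contours and sum over the small ones. Each region contributes at most $e^{-f|\Omega|+C\varepsilon_1|\partial\Omega|}$, up to the torus error. A large contour has at least $m/2$ cells. We obtain
$$Z_N=e^{-fmN}\big[2+2e^{-(\eta-f)mN}+O(e^{-cm})\big].\tag{16}$$
Letting $m\to\infty$ gives
$$e=e_D+\frac f{\ell T},\qquad e_F-e=\frac{\eta-f}{\ell T}\qquad(\eta\ge f).$$

The continuous function $\eta-f$ of $\Delta$ is negative where $\eta=-1$ and positive at $\Delta=1$. We define $\Delta_c$ as its largest zero. Then $e=e_F$ at $\Delta_c$, while $e<e_F$ for $\Delta_c<\Delta\le1$.

The spectrum follows from (16). Put $x_j=e^{-mT(E_j-Le)}$, where $E_j$ are the eigenvalues of $H$. Put $n_0=4$ at $\Delta_c$ and $n_0=2$ above it. For large $m$, (16) states that
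$$\sum_jx_j^k=n_0+O(e^{-cm}),\qquad k=1,2,3 .$$
Hence $\sum_jx_j(1-x_j)^2=O(e^{-cm})$. So exactly $n_0$ of the $x_j$ are exponentially close to $1$, and the sum of the others is $O(e^{-cm})$. This gives the stated degeneracy and a gap of at least $c/T\ge c\delta$. It also shows that the thermal state at inverse temperature $mT$ is exponentially close to the uniform mixture of the $n_0$ states.

To obtain the dimer order, insert $E_b^qE_{b'}^q$ in the trace. This fixes the labels of two cells. We keep the contours that contain or surround either cell and sum over the rest by (15). The terms with at least one such contour have total relative weight $O(\varepsilon_1)$. Therefore, uniformly in $b\ne b'$,
$$\langle G_b^qG_{b'}^q\rangle=1/n_0+O(\varepsilon_1)\tag{17}$$
for $q=1,2$, and at $\Delta_c$ also for $q=\uparrow,\downarrow$.

In the dimer states $O_i$ has mean $\pm\frac34$, with a sign independent of $i$. It annihilates the polarized states. Using translation invariance to place $i$ and $j$ inside blocks, we find
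$$\langle O_iO_j\rangle=\tfrac9{16}+O(\sqrt{\varepsilon_1})$$
on average over the two nonpolarized states.

Their quantum numbers follow from the argument of Horsch and von der Linden [16]. Choose them as eigenstates of translation and $S^z_T$, and put $O=\sum O_i$. One of them, $\psi$, satisfies $\|O\psi\|\ge cL$. Since $[O,[H,O]]=O(L)$, the normalized vector $O\psi$ has excitation energy $O(1/L)$. It has the same $S^z_T$ as $\psi$, and its wave number is shifted by $\pi$. Because of the gap, it converges to the second state. Spin reversal then forces $S^z_T=0$.

Equation (17) and the Hellmann–Feynman theorem give $\partial e/\partial\Delta=-\frac18+O(\sqrt{\varepsilon_1})$ for almost every $\Delta>\Delta_c$. Hence, for small $\varepsilon$,
$$\tfrac14\le\partial(e_F-e)/\partial\Delta\le\tfrac34\qquad(\Delta>\Delta_c).\tag{18}$$

For $\Delta<\Delta_c$, the operator $H-Le_F$ equals its value at $\Delta_c$ plus
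$$(\Delta_c-\Delta)\sum_i\big[(\tfrac14-S_i^zS_{i+1}^z)+\alpha(\tfrac14-S_i^zS_{i+2}^z)\big].$$
This term is at least $\Delta_c-\Delta$ on states orthogonal to the polarized ones. This proves (a), and with (18) it proves the jump in (c).

It remains to prove (2). Consider $\Delta=-2/(2\alpha+3)$, where $a=0$. All $h_X$ are then nonnegative, so Lemma 2 gives $e\ge e_D-C\delta^2$.

For an upper bound, group the singlets in pairs. The coupling within a group satisfies
$$[h_{23}+\alpha(h_{13}+h_{24})]\,|ss\rangle=2\delta\,h_{23}|ss\rangle,$$
where $|ss\rangle$ is the product of the singlets on $(1,2)$ and $(3,4)$. The right side is orthogonal to $|ss\rangle$ and has norm at least $c\delta$. Mix this vector into $|ss\rangle$ in each group, with a suitable amplitude of order $\delta$. Every spin still has mean zero, so the couplings between groups do not contribute, and $e\le e_D-c\delta^2$.

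Thus $c\delta^2\le e_F-e\le C\delta^2$ on the variational line. Together with (18), this gives (2) and completes the proof of the Theorem. ∎

The order of the gap in (c) is sharp. By (2), a magnon of wave number $2\pi/3$ above the polarized state has energy
$$(1+\alpha)\big(-\tfrac12-\Delta_c\big)=\tfrac38\delta+O(\delta^2).$$
In particular, the ferromagnet gives way to the dimer phase while its magnons are still gapped.

The result also bears on the lattice distortion discussed in [1]. Add a bond alternation $t\sum_i(-1)^i\mathbf S_i\cdot\mathbf S_{i+1}=-tO/2$. For $\Delta\ge\Delta_c$, the matrix element of $O$ between the two dimerized states is at least $cL$, so the energy per site falls by at least $c|t|$. An elastic energy proportional to $t^2$ cannot compensate for this. The spin-Peierls instability is therefore present all the way to the ferromagnetic boundary.

In summary, for $\alpha$ in an interval below $\frac12$, the chain (1) passes from the ferromagnet to the gapped dimer phase through a single first-order transition. No spin fluid, chiral or partially magnetized phase intervenes. The boundary has slope exactly $\frac14$ at $\alpha=\frac12$ and departs from the variational line at second order. The proof does not give a numerical value of $\delta_0$, and it does not locate the end of the direct transition near $\alpha=0.39$ found in [1].
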